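# Instability windows of a matter-wave dark soliton in a collisionally inhomogeneous Bose-Einstein condensate at large density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectrum of a single dark soliton in a parabolically trapped condensate with a periodically modulated scattering length, in the limit of large chemical potential $\mu$. We determine the instability growth rate up to an error that vanishes in this limit, and we prove the result without assuming a weak modulation. At a maximum of the nonlinearity coefficient, the soliton is exponentially unstable at a rate proportional to $\sqrt\mu$. At a minimum, it oscillates at a frequency proportional to $\sqrt\mu$. If this frequency lies in a band gap for sound, the growth rate tends to zero. If it lies in a band, the growth rate approaches an explicit periodic function of $\sqrt\mu$. There are then infinitely many instability windows, which merge below a critical trap strength. For a sinusoidal modulation, the classification covers all parameter values except a discrete set of modulation depths.

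## I. Introduction

Dark solitons are among the basic nonlinear excitations of repulsive Bose-Einstein condensates (BECs) [1]. In a parabolic trap of strength $\Omega$ with a uniform scattering length, their large-density behavior is well understood. The soliton oscillates at the frequency $\Omega/\sqrt2$ [2,3], below all sound frequencies of the cloud, and the corresponding spectral problems have been analyzed in Refs. [4,5].

A spatially varying scattering length changes this picture [6]. In nonlinear lattices, both exponential instabilities and windows of oscillatory instability have been found [7,8]. Kevrekidis, Carretero-González and Frantzeskakis [9] treated a trapped condensate with a sinusoidal modulation by perturbation theory about the linear limit. They showed that even a single soliton can be oscillatorily unstable there, and numerically they found a second window at larger $\mu$. They left the limit of large $\mu$ as an open problem. Alfimov *et al.* [10] later extended the small-amplitude analysis and treated rapidly oscillating lattices.

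The mechanism behind oscillatory instabilities of this kind is known. The soliton's oscillation carries negative energy, so emitting sound amplifies it [11,12]. Sound that returns from the boundary can be reabsorbed [13], and in finite systems the instability is then confined to windows [14]. Recently, Kanada and Misumi [15] found six such windows for the trap $V\propto|x|$ with a uniform nonlinearity. To our knowledge, the limiting growth rate in a trapped nonlinear lattice has not been determined, nor has it been shown that the windows recur indefinitely.

Here we settle these questions for the single soliton. Its frequency grows like $\sqrt\mu$, so the emitted sound has a wavelength comparable to the lattice period. As the sound moves outward it slows down, reaches a band edge, and is Bragg reflected inside the cloud. The emission rate and the return time both have finite limits as $\mu\to\infty$, and their product decides whether the windows overlap.

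Section II sets up the model. Section III states and proves the results and applies them to the modulation of Ref. [9]. Section IV discusses their scope and some open problems.

## II. Model and Analytical Setup

### A. The soliton and its linearization

We use the Gross-Pitaevskii equation

$$iU_t=-\tfrac12U_{xx}+\tfrac12\Omega^2x^2U+g(x)|U|^2U. \tag{1}$$

The coefficient $g$ is smooth, positive, even and $\ell$-periodic. Rescaling $U$, we take $g(0)=1$. The example of Ref. [9] is

$$g(x)=1+g_0\sin^2(kx),\qquad g_0>-1. \tag{2}$$

The healing length and the size of the cloud suggest the variables

$$\epsilon=\mu^{-1/2},\qquad y=x/\epsilon,\qquad X=\epsilon x,\qquad a=1-\tfrac12\Omega^2X^2 .$$

Stationary states $U=\sqrt\mu\,w(x)e^{-i\mu t}$ satisfy

$$\tfrac12\epsilon^2w''=(gw^2-a)w. \tag{3}$$

The dark soliton is the decaying odd solution with $w>0$ for $x>0$. It exists for $\mu>3\Omega/2$, as an energy minimizer among odd functions, and it is unique by the argument of Ref. [16].

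Add a perturbation $e^{-i\mu t}(u_1e^{-i\omega t}+u_2^*e^{i\omega^*t})$. For $\omega\ne0$, set $p=u_1+u_2$ and $q=(u_1-u_2)/(\epsilon^2\omega)$. The Bogolyubov-de Gennes (BdG) equations become

$$L_+p=zq,\qquad L_-q=p,\qquad z=\epsilon^4\omega^2, \tag{4}$$

$$L_-=-\tfrac12\epsilon^2\partial_x^2-a+gw^2,\qquad L_+=L_-+2gw^2 .$$

The growth rate is $\sigma(\mu)=\max|\operatorname{Im}\omega|$. By parity we work on $x>0$, with inner product $\langle f,h\rangle=\int_0^\infty f^*h\,dy$ and norm $\|\cdot\|$. Solutions of Eq. (4) obey

$$\langle p,L_+p\rangle=z\langle q,L_-q\rangle. \tag{5}$$

On odd functions, $w$ is the ground state of $L_-$, so $L_+>L_-\ge0$ and all $z$ are nonnegative. From now on we consider even functions, that is, the Neumann condition at $x=0$. By Sturm interlacing, the second Neumann eigenvalues of $L_\pm$ are positive and the first one of $L_-$ is negative. In particular, $L_-$ is invertible.

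**Lemma 1.** *Suppose that $z_1\neq0$ is an eigenvalue for which both quadratic forms in Eq. (5) are nonpositive. Then every eigenvalue $z_2\notin\{z_1,z_1^*\}$ lies in $[0,\infty)$.*

*Proof.* We have $\langle p_1,L_+p_2\rangle=z_2\langle q_1,L_-q_2\rangle=z_1^*\langle q_1,L_-q_2\rangle$, so both cross terms vanish. If $z_2\notin[0,\infty)$, Eq. (5) shows that at least one of its two forms is nonpositive. Since $z_1\ne z_2$ and $L_-$ is invertible, each of the pairs $p_1,p_2$ and $q_1,q_2$ is independent. Thus $L_+$ or $L_-$ is nonpositive on a plane, which is impossible. ∎

### B. Sound in the lattice

Sound of frequency $\omega=\nu\sqrt\mu$ will be governed locally by the Hill equation

$$(\varphi'/g)'+\kappa^2\varphi/g=0,\qquad \kappa^2=\nu^2/a(X). \tag{6}$$

We recall some standard facts [17]. Let $\Delta$ be half the trace of the monodromy matrix. Bands are the intervals of $\kappa^2$ where $|\Delta|\le1$, and we count $\kappa^2<0$ as a gap. The derivative of $\Delta$ is nonzero inside a band and at the edges of an open gap. At such an edge there is a single periodic or antiperiodic solution, which is even or odd.

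Assume $g''(0)\ne0$ and put

$$\nu_0=\sqrt{g''(0)/3},$$

chosen positive or positive imaginary. We distinguish two cases.

**Case G: $\nu_0^2$ lies in a gap.** Let $m_0=\varphi'(0)/\varphi(0)$ for the solution of Eq. (6) with $\kappa=\nu_0$ that decays as $x\to+\infty$. This number is real and finite.

**Case B: $\nu_0^2$ lies inside a band whose upper edge $\kappa_*^2$ borders an open gap.** The two Bloch solutions at $\kappa=\nu_0$ have $\varphi'(0)/\varphi(0)=\pm iZ$ with $Z>0$. Let

$$K(\kappa)=\ell^{-1}\arccos\,[\Delta(\kappa_*)\Delta(\kappa)]$$

be the quasimomentum measured from that edge. Define the reflection point $X_*>0$ by $a(X_*)=\nu_0^2/\kappa_*^2$, and set

$$S=\int_0^{X_*}K\Big(\frac{\nu_0}{\sqrt a}\Big)dX,\qquad \tau=\int_0^{X_*}\Big|K'\Big(\frac{\nu_0}{\sqrt a}\Big)\Big|\frac{dX}{\sqrt a},$$

$$\Gamma=\frac{\nu_0Z}4,\qquad \rho=\Gamma\tau,\qquad \theta=S\sqrt\mu\pm\frac\pi4. \tag{7}$$

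The sign in $\theta$ is plus if the edge solution is even and minus if it is odd. The quantity $\tau$ is the time that sound needs to travel from the soliton to $X_*$.

## III. Analytical Results

### A. The growth rate

The limiting problem in Case B is

$$\zeta=-\Gamma\cot(\tau\zeta-\theta). \tag{8}$$

We show below that it has at most one root with $\operatorname{Im}\zeta>0$. If there is none, it has exactly one real root with $\sin^2(\tau\zeta-\theta)\ge\rho$. Call the root so selected $\zeta_*(\theta)$.

**Theorem 1.** *Fix $g$ and $\Omega>0$, and assume Case G or Case B. For all large $\mu$ there is an eigenfrequency $\omega_a$, with $\operatorname{Im}\omega_a\ge0$, such that all eigenfrequencies other than $\pm\omega_a$ and $\pm\omega_a^*$ are real. Thus $\sigma=\operatorname{Im}\omega_a$. As $\mu\to\infty$:*

*(i) If $g''(0)<0$, then $\omega_a$ is purely imaginary and*

$$\sigma=|\nu_0|\big(\sqrt\mu+m_0/4\big)+o(1).$$

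*(ii) If $g''(0)>0$, then in Case G we have $\omega_a=\nu_0(\sqrt\mu+m_0/4)+o(1)$. In particular, $\sigma\to0$.*

*(iii) In Case B,*

$$\omega_a=\nu_0\sqrt\mu+\zeta_*(\theta)+o(1). \tag{9}$$

The limiting growth rate $G(\theta)=\operatorname{Im}\zeta_*(\theta)$ is even and $\pi$-periodic. Wherever it is positive on $[0,\pi/2]$, it has the parametric form

$$G=\frac h\tau,\qquad \theta=s+\frac{h\sin2s}{\sinh2h},\qquad \cos2s=\cosh2h-\rho\,\frac{\sinh2h}{h}, \tag{10}$$

with $0\le s\le\pi/2$. Since $\tau\propto1/\Omega$, we can write $\rho=\Omega_c/\Omega$, where the critical trap strength depends only on $g$:

$$\Omega_c=\sqrt2\,\Gamma\int_0^{\arccos(\nu_0/\kappa_*)}|K'(\nu_0\sec\alpha)|\,d\alpha. \tag{11}$$

**Corollary 2.** *In Case B, for every $\Omega>0$,*

$$\limsup_{\mu\to\infty}\sigma=h_+/\tau>0,\qquad\text{where } h_+\tanh h_+=\rho .$$

*If $\Omega<\Omega_c$, the soliton is unstable for all large $\mu$, and*

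$$\liminf_{\mu\to\infty}\sigma=h_-/\tau>0,\qquad\text{where } h_-\coth h_-=\rho .$$

*If $\Omega\ge\Omega_c$, put $\theta_c=\arcsin\sqrt\rho+\sqrt{\rho(1-\rho)}$. For each $\delta>0$ and all large integers $n$, the soliton is unstable throughout the window $|\theta-n\pi|\le\theta_c-\delta$. On the set where $\operatorname{dist}(\theta,\pi\mathbb Z)\ge\theta_c$, the growth rate tends to zero.*

The leading frequency $\nu_0\sqrt\mu$ agrees with the heuristic local-energy argument of Ref. [3]. As $\Omega\to0$, $G$ tends to $\Gamma$, which is therefore the growth rate when sound escapes. It is the lattice counterpart of the radiative rates of Refs. [11,12].

The proof occupies Secs. III B–F. We use the following notation.

- We put $Y=\ln^2\epsilon$. The symbol $\tilde O(\epsilon^j)$ means $O(\epsilon^jY^n)$ for some fixed $n$, and $O(\epsilon^\infty)$ means smaller than every power of $\epsilon$.
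- We fix $X_1>0$ with $a(X_1)>0$ such that $\nu_0^2/a(X)$ stays in one gap for $0\le X\le X_1$ in Case G. In Case B we take $X_1>X_*$ and require this for $X_*<X\le X_1$.
- We let $x_1$ be the largest multiple of $\ell$ not exceeding $X_1/\epsilon$.

### B. The soliton core

**Lemma 2.** *Let $W=\sqrt{a/g}$. For small $\epsilon$ the following hold.*

*(a) Uniformly on $[0,x_1]$, we have $w=W\,[\tanh y+O(\epsilon^2)]$.*

*(b) There is a smooth real function $b=\operatorname{sech}^2y+\tilde O(\epsilon^2)$, supported in $y\le Y$ and with $b'(0)=0$, such that*

$$L_+b=\lambda b+O(\epsilon^\infty),\qquad \lambda\|b\|^2=-\epsilon^2\nu_0^2+\tilde O(\epsilon^4).$$

*(c) There is a constant $c>0$ such that every $f\perp b$ in the form domain satisfies*

$$\|f\|_+^2:=\langle f,L_+f\rangle\ge c\int_0^\infty\big(\mathbf 1_{x\le x_1}+w^2\big)|f|^2dy .$$

*Proof.* (a) A positive subsolution $v$ of Eq. (3) that lies below a positive supersolution $\hat v$ at the ends of an interval does so throughout. Otherwise, on a maximal interval where $v>\hat v$, the Wronskian $v'\hat v-v\hat v'$ would increase strictly from a nonnegative to a nonpositive value.

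At a maximum of $w$ we have $gw^2\le1$, so $w$ is uniformly bounded. For small fixed $\delta$, one arch of $\delta\cos(\delta y-y_0)$ is a subsolution wherever $a\ge a(X_1)/2$. Hence $w\ge\delta$ on $[1/2,x_1+1]$. On that interval,

$$\tfrac12\epsilon^2(w-W)''-gw(w+W)(w-W)=-\tfrac12\epsilon^2W''.$$

The maximum principle gives $w-W=O(\epsilon^2)$ on $[1,x_1]$.

On $[0,1]$, take $v=Wf$ with $f=\eta\tanh(\eta y)$ and $\eta$ near $1$. Then

$$\frac{\frac12\epsilon^2v''-(gv^2-a)v}{v}=1-\eta^2+(1-a)(f^2-1)+\epsilon\frac{W'f_y}{Wf}+\frac{\epsilon^2W''}{2W}.$$

Since $W'=O(\epsilon y)$ and $0\le yf_y/f\le1$, the right side is $1-\eta^2+O(\epsilon^2)$. For a large constant $C$, the choices $\eta=1\pm C\epsilon^2$ give a supersolution and a subsolution that enclose $w$ at $x=1$. This proves (a).

(b) For $y\le3Y$, part (a) gives $w=\tanh y+\tilde O(\epsilon^2)$. By Eq. (3) and interpolation, this estimate holds with two $y$-derivatives. On the same interval,

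$$L_+=-\tfrac12\partial_y^2+2-3\operatorname{sech}^2y+\tilde O(\epsilon^2).$$

The unperturbed operator has even spectrum $\{0\}\cup[2,\infty)$ and ground state $\operatorname{sech}^2y$.

Impose a Dirichlet condition at $y=3Y$. By regular perturbation theory, the second eigenvalue of the resulting operator exceeds $3/2$. Its first eigenvalue is $\lambda=\tilde O(\epsilon^2)$, with eigenfunction $b_1=\operatorname{sech}^2y+\tilde O(\epsilon^2)$. By the maximum principle, $b_1$ and $\partial_yb_1$ are $O(e^{-y})$. Cutting $b_1$ off smoothly on $[Y-1,Y]$ gives $b$.

Differentiating Eq. (3) gives $L_+w_y=\epsilon(a'w-g'w^3)$. On the support of $b$ we have $a'=\tilde O(\epsilon^3)$ and $g'=\epsilon g''(0)y+\tilde O(\epsilon^3)$. Pairing with $b$ yields

$$\lambda\int_0^\infty\operatorname{sech}^4y\,dy=-\epsilon^2g''(0)\int_0^\infty y\operatorname{sech}^2y\tanh^3y\,dy+\tilde O(\epsilon^4).$$

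The integrals equal $2/3$ and $1/3$, which proves (b).

(c) Choose cutoffs with $\eta_1^2+\eta_2^2=1$, where $\eta_1=1$ for $y\le Y$, $\eta_1=0$ for $y\ge2Y$, and $\partial_y\eta_j=O(1/Y)$. Then

$$\langle f,L_+f\rangle\ge\sum_j\langle\eta_jf,L_+\eta_jf\rangle-CY^{-2}\int_Y^{2Y}|f|^2dy .$$

The function $\eta_1f$ is orthogonal to $b$, hence almost orthogonal to $b_1$. Its term is therefore at least $\|\eta_1f\|^2$. The function $\eta_2f$ vanishes at the origin, so its term is at least $2\int gw^2|\eta_2f|^2dy$. By (a), these two terms absorb the error and give (c). ∎

### C. Reduction to a fixed-point problem

By Lemma 2(c) and the discreteness of the spectrum, the form of $L_+$ restricted to $b^\perp$ has a compact positive inverse $R$. Extend it by $Rb=0$. For every $f\in L^2$,

$$Rf\perp b,\qquad L_+Rf-f\in\operatorname{span}b,\qquad \|Rf\|_+^2=\langle f,Rf\rangle .$$

Put $\chi=b-RL_+b$. Then $L_+\chi$ is a multiple of $b$. Lemma 2(b,c) gives $\|\chi-b\|_+=O(\epsilon^\infty)$ and

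$$\Lambda:=\langle\chi,L_+\chi\rangle=-\epsilon^2\nu_0^2+\tilde O(\epsilon^4). \tag{12}$$

For nonreal $z$, the operator $L_--zR$ is invertible. Indeed, a null vector $q$ would have $\langle q,Rq\rangle=0$, and then $L_-q=0$. Define

$$q=(L_--zR)^{-1}\chi,\qquad p=\chi+zRq,\qquad H(z)=\langle\chi,q\rangle .$$

These are meromorphic in $z$ by the analytic Fredholm theorem, and

$$\operatorname{Im}H=\operatorname{Im}z\;\|Rq\|_+^2. \tag{13}$$

We have $Rq\ne0$. Otherwise $\chi$ would be proportional to $L_-b$, which equals $-2\tanh^2y\operatorname{sech}^2y+o(1)$ in the core. Hence $H$ maps the upper half-plane $\mathbb C_+$ into itself.

The leading coefficient of $q$ at a real pole cannot lie in $\ker R$, again because $L_-$ is invertible. By Eq. (13), $q$ is therefore regular wherever $H$ is.

By construction, $L_-q=p$ and $L_+p-zq$ is a multiple of $b$. Pairing the latter with $\chi$ gives $\Lambda-zH$. Consequently every solution of

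$$zH(z)=\Lambda \tag{14}$$

is an eigenvalue of Eq. (4). When $\Lambda<0$, this is a fixed-point equation for the self-map $\Lambda/H$ of $\mathbb C_+$. This viewpoint is close to the theory of zeros of nonpositive type of generalized Nevanlinna functions [18].

It remains to compute $H$. Fix $\zeta\in\mathbb C_+$ and set

$$z=\epsilon^2\nu^2,\qquad \nu^2=\nu_0^2+2\epsilon|\nu_0|\zeta. \tag{15}$$

Constants in the next two subsections may depend on $\zeta$.

### D. Bragg reflection

Let $x_0=\epsilon Y$, and let $\phi$ solve

$$(w^2\phi')'+\nu^2w^2\phi/a=0,\qquad \phi(x_0)=1,\quad\phi(x_1)=0. \tag{16}$$

This problem is uniquely solvable because $\nu^2$ is not real. Put $m_\epsilon=w^2\phi'|_{x_0}$. Green's identity gives

$$\operatorname{Im}m_\epsilon=\operatorname{Im}\nu^2\int_{x_0}^{x_1}\frac{w^2}{a}|\phi|^2dx>0. \tag{17}$$

**Lemma 3.** *In Case G, $m_\epsilon=m_0+o(1)$. In Case B, $m_\epsilon=-Z\cot(\tau\zeta-\theta)+o(1)$. In both cases, $\phi$ and $\phi'$ are $O(\epsilon^\infty)$ on $[x_1-1,x_1]$.*

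*Proof.* We use the adiabatic treatment of slowly modulated periodic equations [19] together with Langer's turning-point variable [20], and we include the error estimate.

*Step 1: Floquet reduction.* By Lemma 2(a), the vector $\Psi=(\phi,w^2\phi')^T$ satisfies

$$\Psi'=[A(x,X)+O(\epsilon^2)]\Psi,\qquad A=\begin{pmatrix}0&g/a\\-\nu^2/g&0\end{pmatrix}.$$

With $X$ frozen, the unperturbed system is Eq. (6). Let $F(x,X)$ be its fundamental matrix with $F(0,X)=I$, and put $M=F(\ell,X)$ and $J=\operatorname{diag}(1,-1)$. Since $g$ is even, $F(-x)=JF(x)J$. In particular, both diagonal entries of $M$ equal $\Delta$.

Let $\varsigma$ be the sign of $\Delta$ in the gap reached at $X_1$. At $\nu=\nu_0$ we have $\varsigma\Delta>-1$ on $[0,X_1]$. Hence $\varsigma M=e^{\ell B}$, where

$$B=\frac{K}{\sin K\ell}\,(\varsigma M-I\cos K\ell),\qquad\cos K\ell=\varsigma\Delta .$$

The matrix $B$ is off-diagonal, with $B_{12}B_{21}=-K^2$. It is analytic in $X$ and in $\nu^2$ near $\nu_0^2$.

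In Case G, both entries of $B$ are nonzero. In Case B, $K^2$ has a simple zero at the turning point. Suppose first that the edge solution is even. Then $B_{21}$ vanishes there, and $B_{12}$ vanishes nowhere.

Define $\xi(X)$ by $\xi\xi_X^2=-K^2$, with $\xi_X>0$ at $\nu=\nu_0$. We take $\xi(0)=1$ in Case G, and $\xi=0$ at the turning point in Case B. This function is also analytic in $X$ and $\nu^2$. With $d=\xi_X/B_{12}$ and $D=d^{-1/2}\operatorname{diag}(1,d)$, we get

$$D^{-1}BD=N:=\xi_X\begin{pmatrix}0&1\\ \xi&0\end{pmatrix}.$$

The matrix $P=Fe^{-xB}D$ satisfies

$$P_x=AP-PN,\qquad P(x+\ell)=\varsigma P(x),\qquad P(-x)=JP(x)J,\qquad\det P=1 .$$

Thus $P^{-1}P_X$ is periodic in $x$, and its mean is a multiple of $J$.

*Step 2: removal of the first-order term.* The equation

$$Q_x-[N,Q]=-P^{-1}P_X$$

has a smooth periodic solution $Q$. The nonzero Fourier modes are nonresonant, because the commutator has eigenvalues $0$ and $\pm2iK$, and $|\operatorname{Re}K|<\pi/\ell$. The mean is solvable because

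$$\Big[N,\begin{pmatrix}0&0\\1&0\end{pmatrix}\Big]=\xi_XJ .$$

The substitution $\Psi=P(I+\epsilon Q)v$ now gives

$$v'=[N(\epsilon x)+O(\epsilon^2)]v. \tag{18}$$

*Step 3: the error term.* Without its error term, Eq. (18) has the exact solution

$$v_A=\epsilon^{-1/6}\big(\operatorname{Ai}(t),\ \epsilon^{1/3}\operatorname{Ai}'(t)\big)^T,\qquad t=\epsilon^{-2/3}\xi,$$

and the analogous solution $v_B$ built from $\operatorname{Bi}$. Their Wronskian is $1/\pi$.

Let $\xi_0$ denote $\xi$ at $\nu=\nu_0$, so that $\xi=\xi_0+O(\epsilon)$. The weight

$$E(x)=\exp\big[\tfrac{2}{3\epsilon}\max(\xi_0,0)^{3/2}\big]$$

is nondecreasing. The Airy asymptotics [20] give

$$|v_A|\le C\epsilon^{-1/6}/E,\qquad |v_B|\le C\epsilon^{-1/6}E .$$

The factor $\epsilon^{-1/6}$ can be omitted where $\xi_0$ is bounded away from zero.

Write $v=\alpha v_A+\beta v_B$. Equation (18) gives

$$|\alpha'|+E^2|\beta'|\le C\epsilon^{5/3}\big(|\alpha|+E^2|\beta|\big).$$

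At $x_1$, the matrix $P$ is diagonal, each component of $v_A$ has exact order $1/E$, and each component of $v_B$ has exact order $E$. The boundary condition therefore allows the temporary normalization $\alpha(x_1)=1$, with $E^2|\beta|\le C$ at $x_1$.

Integrate backward over the length $O(1/\epsilon)$, using the monotonicity of $E$. The supremum of $|\alpha|+E^2|\beta|$ is bounded, and

$$\alpha=1+O(\epsilon^{2/3}),\qquad E(x)^2|\beta(x)|\le C\epsilon^{2/3}+C\,\frac{E(x)^2}{E(x_1)^2}. \tag{19}$$

*Step 4: evaluation at $x_0$.* Here $P(I+\epsilon Q)=D(0)+\tilde O(\epsilon)$, and $E(x_0)/E(x_1)$ is exponentially small. Thus $m_\epsilon=d\,\epsilon^{1/3}\operatorname{Ai}'(t)/\operatorname{Ai}(t)+o(1)$, evaluated at $X=0$.

In Case G this tends to $-d\sqrt\xi$. That is the slope of the eigenvector of $B$ with negative eigenvalue, namely $m_0$.

In Case B, the quantity $\frac23(-\xi(0))^{3/2}$ is the integral $S$ with $\nu$ in place of $\nu_0$. Its derivative in $\nu$ at $\nu_0$ is $-\tau$, and $\nu=\nu_0+\epsilon\zeta+O(\epsilon^2)$. Hence

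$$m_\epsilon=\frac K{B_{12}}\tan\Big(\frac S\epsilon-\tau\zeta-\frac\pi4\Big)+o(1).$$

The imaginary part of the argument keeps its sine and cosine away from zero, which justifies neglecting the $\beta$ term. We have $|K/B_{12}|=Z$, and Eq. (17) forces $K/B_{12}=-Z$. This is the claimed formula with $\theta=S/\epsilon+\pi/4$.

If the edge solution is odd, we interchange the two components of $\Psi$. The same argument gives $1/m_\epsilon=Z^{-1}\tan(S/\epsilon-\tau\zeta-\pi/4)+o(1)$, which is the claimed formula with $\theta=S/\epsilon-\pi/4$.

Finally, in every case $|\phi(x_0)|$ has exact order $1/E(x_0)$ in the temporary normalization. The smallness near $x_1$ then follows from Eq. (19). ∎

### E. Coupling of the soliton to sound

**Lemma 4.** *For $z$ as in Eq. (15), $H(z)=-1+\frac12\epsilon m_\epsilon+\tilde O(\epsilon^2)$.*

*Proof.* We first solve a second-order model problem, in which $R$ is replaced by $1/(2a)$:

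$$\Big(L_--\frac z{2a}\Big)\tilde q=b,\qquad\tilde q'(0)=0,\quad\tilde q(x_1)=0. \tag{20}$$

For $y\ge Y$, the solution is a multiple of $w\phi$. For $y\le Y$, the operator is $-\frac12\partial_y^2-\operatorname{sech}^2y+\tilde O(\epsilon^2)$. The unperturbed equation has the particular solution $-1$ and the homogeneous solutions $\tanh y$ and $y\tanh y-1$. With $\gamma=-1-\tilde q(0)$, variation of constants gives

$$\tilde q=-1+\gamma\,(y\tanh y-1)+\tilde O(\epsilon^2)(1+|\gamma|)$$

on $[0,Y]$, together with one $y$-derivative.

At $y=Y$ we must have $\tilde q_y=[\epsilon m_\epsilon+\tilde O(\epsilon^2)]\tilde q$. Since $m_\epsilon$ is bounded by Lemma 3, this gives $\gamma=-\epsilon m_\epsilon+\tilde O(\epsilon^2)$. Using $\int_0^\infty y\tanh y\operatorname{sech}^2y\,dy=1/2$, we obtain

$$\langle b,\tilde q\rangle=-1+\tfrac12\epsilon m_\epsilon+\tilde O(\epsilon^2). \tag{21}$$

Equation (17) gives $\|\tilde q\|=O(1/\epsilon)$. Pairing Eq. (20) with $\tilde q$ then gives $\|\tilde q_y\|=O(1/\epsilon)$.

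Now cut $\tilde q$ off smoothly on $[x_1-1,x_1]$ and extend it by zero. By Lemma 3, this adds to the right side of Eq. (20) a term $r\perp b$ with $\|r\|_+=O(\epsilon^\infty)$. Put

$$\tilde p=\frac{\tilde q}{2a}-c_0b,$$

where $c_0=O(1)$ is chosen so that $\tilde p\perp b$. Then $L_-\tilde q=(1+zc_0)b+z\tilde p+r$.

Since $L_+=L_-+2gw^2$ and $a_y,a_{yy}=O(\epsilon^2)$, Lemma 2(a) gives

$$\tilde q-L_+\tilde p=\tilde q\operatorname{sech}^2y-\frac b{2a}+c_0L_+b-\frac r{2a}+O(\epsilon^2)\big(|\tilde q|+|\tilde q_y|\big).$$

The right side equals $-\frac32b+e$, where $e$ is supported in $[0,x_1]$ and $\|e\|=\tilde O(\epsilon)$. Applying $R$ gives $R\tilde q=\tilde p+Re$. Therefore

$$(L_--zR)\tilde q=(1+zc_0)b+r-zRe. \tag{22}$$

Multiply Eq. (22) by the exact solution $q$ and integrate, without complex conjugation. The left side gives $\int\chi\tilde q\,dy=\langle b,\tilde q\rangle+O(\epsilon^\infty)$. To bound the right side, put $\mathcal N=\|Rq\|_+$.

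- For $f\perp b$ we have $|\int fq\,dy|=|\int fL_+Rq\,dy|\le\|f\|_+\mathcal N$. We apply this to $f=r$ and to $f=\chi-b$.
- By Lemma 2(c), $|\int eRq\,dy|\le C\|e\|\mathcal N$.

Since $z=O(\epsilon^2)$, these bounds and Eq. (21) give

$$H=-1+\tfrac12\epsilon m_\epsilon+\tilde O(\epsilon^2)+\tilde O(\epsilon^3)\,\mathcal N .$$

Take imaginary parts. Equations (13) and (15) yield $\epsilon^3\mathcal N^2\le C\epsilon+\tilde O(\epsilon^3)\mathcal N$. Hence $\mathcal N=O(1/\epsilon)$, and the lemma follows. ∎

### F. Proof of Theorem 1 and Corollary 2

We use the Denjoy-Wolff theorem in the following form [21]. Let $\Phi$ be a holomorphic self-map of $\mathbb C_+$ other than the identity. There is exactly one point $\hat\zeta\in\mathbb C_+\cup\mathbb R\cup\{\infty\}$ such that

$$\frac{|\Phi(\zeta)-\hat\zeta|^2}{\operatorname{Im}\Phi(\zeta)}\le\frac{|\zeta-\hat\zeta|^2}{\operatorname{Im}\zeta}\qquad\text{for all }\zeta\in\mathbb C_+. \tag{23}$$

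For $\hat\zeta=\infty$, the inequality is read as $\operatorname{Im}\Phi(\zeta)\ge\operatorname{Im}\zeta$. Any fixed point in $\mathbb C_+$ coincides with $\hat\zeta$. If $\hat\zeta$ is real and $\Phi$ is meromorphic near it, setting $\zeta=\hat\zeta+i\delta$ shows that $\Phi(\hat\zeta)=\hat\zeta$ and $|\Phi'(\hat\zeta)|\le1$.

The inequality passes to pointwise limits that are again non-identity self-maps of $\mathbb C_+$. So $\hat\zeta$ depends continuously on $\Phi$, a fact due to Heins [22].

**The limiting map.** Let $\Phi_\theta(\zeta)=-\Gamma\cot(\tau\zeta-\theta)$. It tends to $i\Gamma$ as $\operatorname{Im}\zeta\to\infty$, so its point $\hat\zeta$ is finite. If $\hat\zeta$ is real, then $s=\tau\hat\zeta-\theta$ satisfies

$$s+\rho\cot s=-\theta,\qquad\sin^2s\ge\rho .$$

For $\rho\le1$, the left side of the first equation maps the intervals where $\sin^2s\ge\rho$ one-to-one onto the disjoint intervals $[\theta_c,\pi-\theta_c]+n\pi$. Hence such a root is unique. This justifies the definition of $\zeta_*(\theta)$ and identifies it with $\hat\zeta$. It is continuous in $\theta$.

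For a nonreal root, write $\tau\zeta-\theta=s+ih$. The real and imaginary parts of Eq. (8) give Eq. (10), up to $\theta\to-\theta$ and shifts by $\pi$. The last equation in (10) is solvable exactly when

$$h\tanh h\le\rho\le h\coth h .$$

On this interval of $h>0$, the function $\theta(h)$ is continuous and takes values in $[0,\pi/2]$. It is injective because the nonreal root is unique, and so it is monotone.

We have $\theta(h_+)=0$. If $\rho>1$, the other endpoint is $\theta(h_-)=\pi/2$. If $\rho\le1$, then $\theta(h)\to\theta_c$ as $h\to0$. Since $S>0$, Corollary 2 follows from Theorem 1(iii).

**Parts (ii) and (iii).** Here $\Lambda<0$. In the variable $\zeta$ of Eq. (15), Eq. (14) reads $\zeta=\Phi^\epsilon(\zeta)$, where

$$\Phi^\epsilon(\zeta)=\frac{1}{2\epsilon\nu_0}\Big(\frac{\Lambda}{\epsilon^2H}-\nu_0^2\Big)=\frac{\nu_0}4m_\epsilon+\tilde O(\epsilon).$$

The last equality uses Eq. (12) and Lemma 4. The map $\Phi^\epsilon$ sends $\mathbb C_+$ into itself and, by Lemma 3, is not the identity. Let $\zeta_\epsilon$ be its Denjoy-Wolff point.

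In Case G, $\Phi^\epsilon(i)$ tends to the real number $\nu_0m_0/4$. Inequality (23) at $\zeta=i$ forces $\zeta_\epsilon$ to tend to the same number.

In Case B, take any sequence $\mu\to\infty$ along which $\theta$ converges modulo $\pi$ to some $\theta_\infty$. By Lemma 3, $\Phi^\epsilon\to\Phi_{\theta_\infty}$ pointwise. Both $\zeta_\epsilon$ and $\zeta_*(\theta)$ then tend to $\zeta_*(\theta_\infty)$. By compactness, $\zeta_\epsilon-\zeta_*(\theta)\to0$.

In both cases $\zeta_\epsilon$ is a bounded fixed point. It therefore gives an eigenvalue $z_a$, with frequency

$$\omega_a=\epsilon^{-1}\big(\nu_0^2+2\epsilon\nu_0\zeta_\epsilon\big)^{1/2}=\nu_0\sqrt\mu+\zeta_\epsilon+O(\epsilon).$$

If $z_a$ is not real, both forms in Eq. (5) vanish. If it is real, then $z_a>0$ and $H'(z_a)=\|Rq\|_+^2$. The bound $|(\Phi^\epsilon)'(\zeta_\epsilon)|\le1$ then reads $z_a^2H'(z_a)\le-\Lambda$. It follows that

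$$z_a\langle q,L_-q\rangle=\langle p,L_+p\rangle=\Lambda+z_a^2\|Rq\|_+^2\le0 .$$

In either event, Lemma 1 shows that all other eigenfrequencies are real.

**Part (i).** Now $\Lambda>0$. The vector $\chi$ is $L_+$-orthogonal to $b^\perp$, so $L_+>0$. By Eq. (5), all eigenvalues $z$ are real, and a negative one has $\langle q,L_-q\rangle<0$. The orthogonality argument of Lemma 1 allows at most one negative eigenvalue.

The meromorphic function $T=\epsilon^{-1}(H-\Lambda/z)$ of $\zeta$ maps $\mathbb C_+$ into itself. By Lemmas 3 and 4,

$$T(\zeta)\to\frac{2}{|\nu_0|}(\zeta-\zeta_0),\qquad\zeta_0=-\frac{|\nu_0|m_0}4 .$$

Pointwise convergence of such maps implies vague convergence of their representing measures. Applied to $-1/T$, this shows that $T$ has a real zero at $\zeta_0+o(1)$. The corresponding eigenvalue has $\nu^2=\nu_0^2(1+\epsilon m_0/2)+o(\epsilon)$, which proves (i). ∎

### G. The sinusoidal modulation

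For Eq. (2) we have $\nu_0^2=2g_0k^2/3$, and the hypotheses of Theorem 1 can be checked directly.

**Proposition 3.** *For the modulation (2) with $g_0\neq0$, every gap of Eq. (6) is open. Theorem 1 applies for all $k,\Omega>0$ and all $g_0>-1$, $g_0\ne0$, except for a discrete set of positive values of $g_0$. In particular:*

- *part (i) applies for $-1<g_0<0$;*
- *part (iii) applies for $0<g_0\le0.8$, with $\theta=S\sqrt\mu+\pi/4$;*
- *part (ii) applies for $1.05\le g_0\le1.5$.*

*Proof.* We first show that the gaps are open, following Ince's method [17]. Scale $k$ to $1$. A closed gap would give two independent solutions $\sum c_ne^{inx}$ at some $\kappa>0$, with all indices $n$ of one fixed parity. With $r_j=\kappa^2+1-j^2$, Eq. (6) becomes

$$(2+g_0)(\kappa^2-n^2)c_n=\tfrac12g_0\,(r_{n-3}c_{n-2}+r_{n+3}c_{n+2}). \tag{24}$$

Suppose that no $r_j$ with $j$ of the opposite parity vanishes. For two solutions $c$ and $\hat c$, the expression

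$$r_{n+3}r_{n+1}r_{n-1}(c_n\hat c_{n+2}-c_{n+2}\hat c_n)$$

is independent of $n$. It is zero because the Fourier coefficients decay rapidly. The two solutions are therefore dependent.

Suppose instead that one such $r_j$ vanishes. Then $r_{n-1}$ and $r_{n+1}$ never have opposite signs, so $|r_{n-1}|+|r_{n+1}|=2|\kappa^2-n^2|$. This is nonzero, because $j^2-1$ is not a positive square. Summing the absolute values of Eq. (24) gives

$$(2+g_0)\sum|\kappa^2-n^2||c_n|\le|g_0|\sum|\kappa^2-n^2||c_n| .$$

Since $2+g_0>|g_0|$, all $c_n$ vanish. Hence no gap is closed.

Now let $g_0>0$, with $k$ general. The edges of the first gap are the lowest eigenvalues $\kappa_e^2$ and $\kappa_o^2$ on $(0,\ell/2)$ with Neumann-Dirichlet and Dirichlet-Neumann conditions, respectively. The bounds $1\le g\le1+g_0$ and the trial function $\cos kx$ give

$$\frac{k^2}{1+g_0}\le\kappa_e^2\le\frac{k^2}{\sqrt{1+g_0}} .$$

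For $\varphi=\sin kx$ we have $-g(\varphi'/g)'=k^2(1+2g_0\cos^2(kx)/g)\varphi$. Pairing this identity with the positive eigenfunction gives $\kappa_o^2>k^2$. Comparing $2g_0k^2/3$ with these bounds yields the stated ranges.

Finally, $\Delta(\nu_0)^2-1$ is independent of $k$, analytic in $g_0>0$, and not identically zero. Its zeros, where $\nu_0^2$ is a band edge, form a discrete set. ∎

As $g_0\to0^+$, we have $Z/\nu_0\to1$, and $|K'|\to1$ uniformly for $\kappa\le k/2$. The rest of the band contributes $O(\nu_0)$ to the integral in Eq. (11). Hence

$$\Gamma\sim\frac{g_0k^2}6,\qquad\Omega_c\sim\frac{\pi g_0k^2}{6\sqrt2}.$$

The parameters $g_0=0.1$, $k=0.5$, $\Omega=0.1$ of Ref. [9] fall under part (iii). The instability found there therefore recurs at arbitrarily large $\mu$, with a peak growth rate that does not decay. The small-$g_0$ formula gives the estimate $\Omega_c\approx0.009$, which indicates that the windows remain separate for these parameters.

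## IV. Conclusions and Future Work

We have determined the large-density growth rate of a single dark soliton in a trapped nonlinear lattice. The curvature $g''(0)$ fixes the soliton's frequency, and the acoustic band structure decides whether it can radiate. When it can, the whole asymptotic dependence on $\mu$ is contained in the scalar equation (8). The instability then recurs for every trap strength, and it is present at all large $\mu$ when $\Omega<\Omega_c$.

The results have two limitations. First, where the limiting growth rate is zero, we prove only that $\sigma\to0$. Sound modes beyond the Bragg barrier could still cause very weak resonances. Second, the error terms are not uniform in $g$. A shallow lattice has a narrow gap that reflects efficiently only at very large $\mu$, so Eq. (9) should not be used to locate the two low-density windows of Ref. [9].

Several problems remain open. One is the crossover that occurs when $\nu_0^2$ lies at a band edge. Another is the large-density limit of states with several solitons. For these, $H$ becomes a matrix, and the solitons should interact through the sound that they share.
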